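\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}

\title{Open and Closed Curves that Inspect a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every curve in Euclidean $3$-space, closed or not, whose convex hull contains the unit sphere has length $>9.5324$, and we construct such a curve of length $<9.5764$. The best earlier lower bound was $7.9104$, and the example is shorter than the arc conjectured by Zalgaller to be minimal. The lower bound follows from a sharp inequality between the length of a curve and the area it sees on the sphere, whose version for closed curves contains the inequality $L\geq4\pi$ of Ghomi and Wenk. We also extend their inequality to $\R^n$, with a bound that is within a factor of $\sqrt6$ of the optimum for every $n\geq3$.
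\end{abstract}

\maketitle

\section{Introduction}

How much shorter can a survey flight around a spherical planet be, if it need not return to its starting point? A point $u$ of the unit sphere $\S^2$ is \emph{visible} from $p\in\R^3$ when $\langle p,u\rangle\geq1$. So a curve sees all of $\S^2$ exactly when its convex hull contains $\S^2$. Ghomi and Wenk proved that a \emph{closed} curve with this property has length at least $4\pi$, first for curves which stay outside the sphere \cite{gw1}, as Zalgaller had conjectured \cite{z96}, and then in general \cite{gw2}. Our first result concerns curves which need not be closed. Let $\xi_0=4.493409\ldots$ be the first positive root of $\tan\xi=\xi$, let $q=1.898246\ldots$ be the solution of $q\sqrt{q^2+2}=\xi_0$, and set
$$
\Lambda:=2\pi+4(q-\arctan q)=9.5324\ldots.
$$

\begin{thm}\label{thm:arc}
Let $\gamma$ be a rectifiable curve of length $L$ in $\R^3$ whose convex hull contains a ball of radius $r$. Then
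\begin{equation}\label{eq:arc}
L\geq\Lambda\, r.
\end{equation}
On the other hand, there is a curve of length less than $9.57633$ which avoids the open unit ball and contains that ball in its convex hull.
\end{thm}

The best lower bound known before was $L\geq7.9104\,r$, due to Ghomi \cite[Thm.~1.2]{ghomi}. The conjectured minimizer was a spiral arc of Zalgaller \cite[Sec.~2.12]{z03} with $L/r\approx9.5767$; see \cite[Sec.~1]{ghomi}. Thus that conjecture is false, although its value is correct to within half a percent. We have not determined the exact minimum, which is now confined to the interval $(9.5324,\,9.5764)$.

Both \eqref{eq:arc} and the inequality of Ghomi and Wenk are special cases of the next result, in which the curve is required to see only a part of the sphere.

\begin{thm}\label{thm:area}
Let $\gamma$ be a rectifiable curve of length $L$ in $\R^3$, and $V$ be the area of the part of $\S^2$ which is visible from $\gamma$. Suppose that $V\geq3\pi$. Then
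\begin{equation}\label{eq:open}
L\geq V-(4\pi-\Lambda),
\end{equation}
and, if $\gamma$ is closed,
\begin{equation}\label{eq:closed}
L\geq V.
\end{equation}
Equality is attained in \eqref{eq:open} for every $V\in[3\pi,9.8]$, and in \eqref{eq:closed} for every $V\in[3\pi,4\pi]$.
\end{thm}

Finally we remove the restriction on the dimension.

\begin{thm}\label{thm:dim}
Let $\gamma$ be a rectifiable curve of length $L$ in $\R^n$, $n\geq3$, whose convex hull contains a ball of radius $r$. Then
\begin{equation}\label{eq:dim-open}
L\geq\Big(\Lambda^2+4\sum_{j=4}^n j^2\Big)^{1/2}r\geq\frac{2}{\sqrt3}\,n^{3/2}\,r,
\end{equation}
and, if $\gamma$ is closed,
\begin{equation}\label{eq:dim-closed}
L\geq4\Big(\pi^2+\sum_{j=4}^n\lceil j/2\rceil^2\Big)^{1/2}r.
\end{equation}
\end{thm}

The order of growth $L\geq Cn^{3/2}r$ was established by Nazarov \cite[Appendix]{gw2}. His argument, which was not optimized, gives a constant $C<10^{-30}$. A Hamiltonian cycle in the edges of the cross polytope has $L=2\sqrt2\,n^{3/2}r$ \cite{ahks}. So Theorem \ref{thm:dim} is within a factor of $\sqrt6$ of the optimum in every dimension.

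Our approach to Theorem \ref{thm:area} starts from the \emph{horizon} of a curve, introduced in \cite{ghomi}, which counts the tangent planes of $\S^2$ that the curve crosses. From \cite[Sec.~4]{gw1} we take the idea of shortening a curve by pushing it away from the origin. We apply it to polygons, where it yields one inequality at each vertex (Section \ref{sec:taut}). Next we write the horizon as a sum over the vertices, which takes the place of the unfolding and spiral decomposition of \cite{gw1} (Section \ref{sec:horizon}). This formula shows that a free end far from the sphere, while seeing a large cap, forces a loss of horizon nearby. We compute the exact balance between these two effects (Section \ref{sec:ends}), and Theorem \ref{thm:area} follows (Section \ref{sec:proof}). The short arc in Theorem \ref{thm:arc} is obtained by wrapping a string around two cones circumscribed about $\S^2$ (Section \ref{sec:example}). Theorem \ref{thm:dim} is proved by induction on $n$, using the Borsuk--Ulam theorem (Section \ref{sec:dim}).

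These questions descend from Bellman's problem of escaping from a forest \cite{bellman}. In the plane the shortest arc whose convex hull contains the unit circle has length $\pi+2$, as shown by Joris \cite{joris}. For the companion problem in which the width is prescribed, see \cite{ghomi} and the recent paper \cite{bcwl}.

\section{Preliminaries: Taut Polygons}\label{sec:taut}

A \emph{curve} is a continuous map $\gamma\colon[0,1]\to\R^n$ of finite length $L(\gamma)$. We denote the origin by $o$, and the convex hull by $\conv$. The cap visible from $p\in\R^3$ is
$$
D(p):=\{u\in\S^2\mid\langle p,u\rangle\geq1\}.
$$
Note that $D(p)\subset D(\lambda p)$ for $\lambda\geq1$, and
\begin{equation}\label{eq:cap}
\area D(p)=2\pi-\frac{2\pi}{\max\{|p|,1\}}.
\end{equation}
For a curve $\gamma$ in $\R^3$ let $U(\gamma):=\bigcup_tD(\gamma(t))$, which is a compact set, and $V(\gamma):=\area U(\gamma)$.

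A \emph{polygon} $P=(p_0,\dots,p_N)$, where $N\geq1$ and $p_{i-1}\neq p_i$, is the curve which traces the segments $p_{i-1}p_i$ in order. Clearly $U(P)=\bigcup_iD(p_i)$. Let $T_i$ be the unit vector in the direction of $p_i-p_{i-1}$. We treat $P$ either as \emph{open}, in which case $T_0:=T_{N+1}:=0$, or as \emph{closed}, in which case $p_0=p_N$ and indices are taken modulo $N$. At each vertex set
$$
s_i^-:=\langle p_i,T_i\rangle,\qquad s_i^+:=\langle p_i,T_{i+1}\rangle.
$$
The edge $p_{i-1}p_i$ has length $s_i^--s_{i-1}^+$. So in both cases, summing over the vertices,
\begin{equation}\label{eq:length}
L(P)=\sum_i(s_i^--s_i^+).
\end{equation}
We say that $P$ is \emph{taut} if $s_i^-\geq s_i^+$ at every vertex. This property is preserved by dilations centered at $o$.

\begin{lem}\label{lem:taut}
Let $\gamma$ be a curve in $\R^3$ with $V(\gamma)>2\pi$, and $\lambda>1$. Then there is a taut open polygon $P$ with $U(P)\supset U(\gamma)$ and $L(P)\leq\lambda L(\gamma)$. If $\gamma$ is closed, there is also a taut closed polygon with these properties.
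\end{lem}

\begin{proof}
Inscribe a polygon in $\gamma$, with the same end points, so that each point of $\gamma$ is within distance $1-1/\lambda$ of a vertex. For each $u\in U(\gamma)$ some vertex $p$ then satisfies $\langle p,u\rangle\geq1/\lambda$. Dilating by $\lambda$ we obtain a polygon of length at most $\lambda L(\gamma)$ which sees $U(\gamma)$. Say it has $N$ edges and lies in the closed ball of radius $R$ about $o$.

The sequences $(p_0,\dots,p_N)$ in this ball with $U(\gamma)\subset\bigcup_iD(p_i)$, and with $p_0=p_N$ in the closed case, form a compact set. Choose one of least length, and delete consecutive repetitions. At least one edge remains, by \eqref{eq:cap}. We claim that the resulting polygon is taut. If $|p_i|=R$, then $s_i^-\geq0\geq s_i^+$, since the adjacent vertices lie in the ball. If $|p_i|<R$, replace $p_i$ by $(1+\epsilon)p_i$ for small $\epsilon>0$. The new cap contains $D(p_i)$, so the length cannot decrease. Its derivative at $\epsilon=0$ is $s_i^--s_i^+$, which is therefore nonnegative.
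\end{proof}

Letting $\lambda\to1$, we see that it suffices to prove \eqref{eq:open} for taut open polygons, and \eqref{eq:closed} for taut closed polygons.

\section{The Vertex Formula for Horizon}\label{sec:horizon}

The \emph{horizon} of a polygon $P$ is
$$
H(P):=\sum_{i=1}^N\area\big(D(p_{i-1})\,\triangle\,D(p_i)\big),
$$
where $\triangle$ denotes symmetric difference. This is the measure of the tangent planes of $\S^2$ crossed by $P$, counted with multiplicity, as in \cite{ghomi,gw1}. Set
$$
E(y):=\frac{2\sqrt{y-1}}{y}\quad\text{for } y\geq1,\qquad E(y):=0\quad\text{for } y\leq1.
$$
Then $0\leq E\leq1$, $E(2)=1$, and $E$ is decreasing on $[2,\infty)$.

We will use the coordinates $u=(\sqrt{1-z^2}\cos\phi,\sqrt{1-z^2}\sin\phi,z)$ on $\S^2$, in which the area element is $dz\,d\phi$. For $\kappa\geq0$,
\begin{equation}\label{eq:slice}
\text{the set }\big\{z\ \big|\ \kappa\sqrt{1-z^2}\geq1\big\}\text{ has length }\kappa E(\kappa^2).
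\end{equation}

\begin{lem}\label{lem:signed}
For every $p\in\R^3$ and unit vector $T$,
$$
\int_{D(p)}\sgn\langle T,u\rangle\,du=2\int_0^{\langle p,T\rangle}E(|p|^2-s^2)\,ds.
$$
\end{lem}

\begin{proof}
We may assume that $p=(h,0,0)$ and $T=(\sin\alpha,\cos\alpha,0)$, where $h\geq0$ and $|\alpha|\leq\pi/2$. On $D(p)$ we have $|\phi|<\pi/2$, so $\sgn\langle T,u\rangle=\sgn(\alpha+\phi)$. By \eqref{eq:slice}, the slice of $D(p)$ at $\phi$ has length $h\cos\phi\,E(h^2\cos^2\phi)$, which is even in $\phi$. Hence the left hand side equals
$$
2\int_0^\alpha h\cos\phi\,E(h^2\cos^2\phi)\,d\phi.
$$
Now substitute $s=h\sin\phi$.
\end{proof}

\begin{prop}\label{prop:vertex}
For any open or closed polygon $P$,
\begin{equation}\label{eq:vertex}
H(P)=2\sum_i\int_{s_i^+}^{s_i^-}E(|p_i|^2-s^2)\,ds.
\end{equation}
In particular, if $P$ is taut, then $H(P)\leq2L(P)$.
\end{prop}

\begin{proof}
We have $\langle T_i,u\rangle>0$ on $D(p_i)\setminus D(p_{i-1})$, and $\langle T_i,u\rangle<0$ on $D(p_{i-1})\setminus D(p_i)$. Thus
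$$
\area\big(D(p_{i-1})\,\triangle\,D(p_i)\big)=\int_{D(p_i)}\sgn\langle T_i,u\rangle\,du-\int_{D(p_{i-1})}\sgn\langle T_i,u\rangle\,du.
$$
Apply Lemma \ref{lem:signed}, sum over the edges, and collect the terms at each vertex. This gives \eqref{eq:vertex}, since $s_0^-=s_N^+=0$ in the open case. The last assertion follows from \eqref{eq:length} and $E\leq1$.
\end{proof}

For open polygons we need a refinement which keeps track of the end points. Set
$$
\psi(y):=1-E(y)\quad\text{for } y\geq2,\qquad\psi(y):=0\quad\text{for } y\leq2.
$$
Then $\psi$ is $\mathcal C^1$ and nondecreasing, and $0\leq\psi\leq1-E$.

\begin{prop}\label{prop:loss}
Let $P=(p_0,\dots,p_N)$ be a taut open polygon of length $L\geq2q$. Then
$$
L-\frac{H(P)}2\geq\int_0^q\psi(|p_0|^2-x^2)\,dx+\int_0^q\psi(|p_N|^2-x^2)\,dx.
$$
\end{prop}

\begin{proof}
Let $t_i$ be the length of $P$ from $p_0$ to $p_i$, and $J_i:=[t_i-s_i^-,\,t_i-s_i^+]$. These are intervals, possibly degenerate, because $P$ is taut. Since $t_i-s_i^-=t_{i-1}-s_{i-1}^+$ and $s_0^-=s_N^+=0$, they subdivide $[0,L]$ in their natural order. Define
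$$
Q(x):=|p_i|^2-(t_i-x)^2,\qquad x\in J_i.
$$
At the common end point of $J_{i-1}$ and $J_i$, both definitions give the squared distance from $o$ to the line through $p_{i-1}$ and $p_i$. So $Q$ is continuous, with $Q(0)=|p_0|^2$ and $Q(L)=|p_N|^2$. By \eqref{eq:vertex},
$$
L-\frac{H(P)}2=\int_0^L\big(1-E(Q(x))\big)\,dx\geq\int_0^L\psi(Q(x))\,dx.
$$
On $J_i$ the function $Q(x)+x^2$ has slope $2t_i\geq0$, while $Q(x)+(L-x)^2$ has slope $2(t_i-L)\leq0$. Hence
$$
Q(x)\geq|p_0|^2-x^2,\qquad Q(x)\geq|p_N|^2-(L-x)^2.
$$
Use the first inequality on $[0,q]$, the second on $[L-q,L]$, and $\psi\geq0$ in between.
\end{proof}

\section{The Optimal Height of an End Point}\label{sec:ends}

The loss in Proposition \ref{prop:loss} has to be weighed against the area \eqref{eq:cap} of the caps at the two ends. This leads to the function
$$
\Phi(h):=\frac\pi h+\int_0^q\psi(h^2-x^2)\,dx,\qquad h\geq1.
$$

\begin{lem}\label{lem:Phi}
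The minimum of $\Phi$ is attained at $h_*:=\sqrt{q^2+2}$, and
$$
\Phi(h_*)=2(q-\arctan q)=\frac\Lambda2-\pi.
$$
\end{lem}

\begin{proof}
On $[1,\sqrt2]$ we have $\Phi=\pi/h$, which is decreasing. So let $h>\sqrt2$. For $0\leq m<\sqrt{h^2-1}$ and $\tau:=\sqrt{h^2-m^2-1}$,
\begin{equation}\label{eq:anti}
\int_0^mE(h^2-x^2)\,dx=2\arctan\frac m\tau-\frac2h\arctan\frac m{h\tau}.
\end{equation}
Indeed both sides vanish at $m=0$ and have derivative $2\tau/(1+\tau^2)$ with respect to $m$. (The right hand side is half the horizon of a one-edge spiral in \cite{gw1}.) The derivative of \eqref{eq:anti} with respect to $h$, for fixed $m$, is
$$
\frac2{h^2}\arctan\frac m{h\tau}-\frac{2m\tau}{h(1+\tau^2)}.
$$
Now take $m:=\min\{q,\sqrt{h^2-2}\}$. Differentiating $\Phi$ under the integral sign, and noting that $\psi'(y)=0$ for $y\leq2$, we obtain
\begin{equation}\label{eq:Phi'}
h^2\Phi'(h)=\frac{2mh\tau}{1+\tau^2}-\pi-2\arctan\frac m{h\tau}.
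\end{equation}

First suppose that $h\leq h_*$. Then $h^2-m^2=2$ and $\tau=1$. Setting $\xi:=mh$, we have $2\arctan(m/h)=\arctan\xi$. So $h^2\Phi'=\xi-\pi-\arctan\xi$. This expression increases with $\xi$, and vanishes at $\xi=\xi_0$, that is, at $h=h_*$. Hence $\Phi$ is decreasing on $[1,h_*]$, and
\begin{equation}\label{eq:crit}
qh_*=\pi+2\arctan(q/h_*).
\end{equation}

Next suppose that $h\geq h_*$. Then $m=q$. Set $y:=1/(1+\tau^2)\in(0,1/2]$. Then \eqref{eq:Phi'} reads
$$
h^2\Phi'=F(y):=2q\,v(y)-\pi-2\arctan\frac{qy}{v(y)},\qquad v(y):=\sqrt{(1-y)(1+q^2y)},
$$
and $F(1/2)=0$ by \eqref{eq:crit}. The function $v^2$ is concave, and $v(1/4)^2-v(1/2)^2=(4-q^2)/16>0$. So on $[1/4,1/2]$ we have $v\geq v(1/2)$, which yields $F\geq F(1/2)=0$. On $(0,1/4]$ we have $v^2\geq1+(3q^2/4-1)y\geq(1+y/2)^2$, which yields
$$
F(y)\geq2q+qy-\pi-2qy\geq\frac{7q}4-\pi>0.
$$
Thus $\Phi$ is nondecreasing on $[h_*,\infty)$. Finally, by \eqref{eq:anti} and \eqref{eq:crit},
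\[
\Phi(h_*)=\frac\pi{h_*}+q-2\arctan q+\frac2{h_*}\arctan\frac q{h_*}=2q-2\arctan q.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:area}}\label{sec:proof}

\subsection*{The open case}
Let $P=(p_0,\dots,p_N)$ be a taut open polygon with $V=V(P)\geq3\pi$ and length $L$. For each $u\in U(P)$ the sequence
$$
0,\ \mathbf 1_{D(p_0)}(u),\ \dots,\ \mathbf 1_{D(p_N)}(u),\ 0
$$
changes its value at least twice. Integrating over $u$ gives
$$
2V\leq\area D(p_0)+H(P)+\area D(p_N).
$$
Set $h_i:=\max\{|p_i|,1\}$. If $L\geq2q$, then \eqref{eq:cap}, Proposition \ref{prop:loss}, and Lemma \ref{lem:Phi} yield
$$
L-V\geq\Phi(h_0)+\Phi(h_N)-2\pi\geq\Lambda-4\pi,
$$
which is \eqref{eq:open}. The case $L<2q$ cannot occur. Indeed a dilation would then produce a taut polygon of length $2q$ which sees $U(P)$, and the inequality just proved would give $V\leq2q+4\pi-\Lambda<7<3\pi$.

\subsection*{The closed case}
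Let $P$ be a taut closed polygon with $V\geq3\pi$. First suppose that the caps $D(p_i)$ have no common point. Then for each $u\in U(P)$ the cyclic sequence $\mathbf 1_{D(p_i)}(u)$ changes its value at least twice. So $2V\leq H(P)\leq2L$ by Proposition \ref{prop:vertex}.

If the caps have a common point, then $\conv(P)$ avoids the open unit ball. Rotate $P$ so that the point of $\conv(P)$ nearest to $o$ lies on the positive $z$-axis. Then $P$ lies in the half-space $z\geq1$, and the projection of $\conv(P)$ to the $xy$-plane contains $o$. So the support function $\kappa(\phi)$ of this projection is nonnegative, and $\int_0^{2\pi}\kappa\,d\phi\leq L$ by Cauchy's formula. If the point of $\S^2$ with coordinates $\phi$ and $z=-t<0$ is visible from $P$, then $\kappa(\phi)\sqrt{1-t^2}-t\geq1$. Hence
$$
\kappa(\phi)\geq\sqrt{\frac{1+t}{1-t}}\geq3t.
$$
The last inequality is clear for $t\leq1/3$, and for $t\geq1/3$ it follows from $9t^2(1-t)\leq4/3$. So the visible part of the lower hemisphere has area at most $L/3$. Consequently $L\geq3(V-2\pi)\geq V$, which completes the proof of \eqref{eq:closed}.

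\subsection*{The cases of equality}
Let $\gamma$ be the arc $0\leq\phi\leq\omega$ of the circle of radius $\sqrt2$ about $o$ in the $xy$-plane, prolonged at both ends by tangent segments of length $q$. Then $L=\sqrt2\,\omega+2q$. The end points have norm $h_*$ and polar angles $-\alpha$ and $\omega+\alpha$, where $\alpha:=\arcsin(q/h_*)$. Their caps have radius $\rho:=\arccos(1/h_*)$. Since $\alpha+\rho<2.07$, the interval $[-\alpha-\rho,\,\omega+\alpha+\rho]$ has length less than $2\pi$ when $\omega\leq2.14$. Integrating \eqref{eq:slice} over this interval, with $\kappa$ the support function of $\gamma$, gives
$$
V\geq\sqrt2\,\omega+2\left(\int_0^qE(h_*^2-s^2)\,ds+\pi-\frac\pi{h_*}\right)=L+2\pi-2\Phi(h_*)=L+4\pi-\Lambda.
$$
As $\omega$ ranges over $[0,2.14]$, the right hand side takes every value in $[3\pi,9.8]$. For these values \eqref{eq:open} forces equality.

Next let $\sigma$ be an arc of length $\omega\in[\pi/2,\pi]$ on the equator of $\S^2$, let $\overline\gamma$ be the boundary of its $\pi/4$-neighborhood in $\S^2$, and set $\gamma:=\sqrt2\,\overline\gamma$. This closed curve consists of two semicircles and two arcs of angle $\omega$, all of radius $1$. So $L=2\pi+2\omega$. It sees every point of $\S^2$ within distance $\pi/4$ of $\overline\gamma$, and hence the whole $\pi/2$-neighborhood of $\sigma$. The complement of that neighborhood is a lune of angle $\pi-\omega$. Thus $V\geq2\pi+2\omega=L$, and \eqref{eq:closed} forces equality. For $\omega=\pi$ this is the baseball curve of \cite{z96,gw1}. The proof of Theorem \ref{thm:area} is now complete.

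\section{A Short Inspection Arc: Proof of Theorem \ref{thm:arc}}\label{sec:example}

After a translation and a rescaling, \eqref{eq:arc} is the case $V=4\pi$ of \eqref{eq:open}. It remains to construct the short arc. Throughout this section
$$
a:=2.19,\qquad d:=\sqrt{1.01},\qquad h:=\sqrt{a^2+d^2},\qquad k:=\sqrt{h^2-1}.
$$
The end points of the arc will be $A:=(d,0,a)$ and $B:=(d,0,-a)$.

We begin with the cone circumscribed about $\S^2$ from $B$. Take the orthonormal frame $e_0:=(-d,0,a)/h$, $e_1:=(-a,0,-d)/h$, $e_2:=(0,1,0)$, and set
$$
X(\rho,t):=B+\frac\rho h\big(k\,e_0+\cos(ht)\,e_1+\sin(ht)\,e_2\big),\qquad\rho\geq0.
$$
The metric induced by $X$ is $d\rho^2+\rho^2dt^2$. So $X$ preserves lengths, if we regard $(\rho,t)$ as polar coordinates in the plane. Furthermore
\begin{equation}\label{eq:cone}
|X|^2=1+(\rho-k)^2,\qquad\langle X,B\rangle=1-k(\rho-k).
\end{equation}
In particular each ray $X(\cdot,t)$ touches $\S^2$ at $\rho=k$. The last coordinate of $X$ is $a(\rho\,w(t)-1)$, where
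$$
w(t):=\frac{ka-d\cos(ht)}{ah^2}>0.
$$
Thus the cone meets the $xy$-plane along the curve $\eta(t):=X(1/w(t),t)$. By \eqref{eq:cone}, $\eta$ traces the ellipse $(1-d\,x)^2=k^2(x^2+y^2-1)$. This ellipse may also be parametrized as
\begin{equation}\label{eq:ellipse}
x=-\frac{d+ak\cos s}{a^2-1},\qquad y=\frac{a\sin s}{\sqrt{a^2-1}},\qquad\text{and then}\qquad\rho=\frac{a(ak+d\cos s)}{a^2-1}.
\end{equation}
As $t$ increases from $0$ to $\pi/h$, $s$ increases from $0$ to $\pi$. Let $t_0$ and $\rho_0=1/w(t_0)$ correspond to $s_0:=\arccos(4/5)$, and set $t_1:=h^{-1}\arccos(-a/(kd))$. Then $w(t_1)=1/k$, and for $|t|\leq t_1$,
\begin{equation}\label{eq:w}
\frac1{w}\geq k,\qquad w''+w=\frac{k\big(a+kd\cos(ht)\big)}{ah^2}\geq0.
\end{equation}

The points $\eta(\pm t_1)$ lie on $\S^2$, and the tangent planes of $\S^2$ there contain $B$. By symmetry they contain $A$ as well. The rays from $B$ through $\eta(t_1)$ and through $A$ bound a sector of angle $\chi:=\arccos(a/k)$ in one of these planes. Set $t_2:=t_1+\chi$, and redefine $X(\rho,t)$ for $t_1\leq t\leq t_2$ to be the isometry onto this sector which agrees with the previous definition at $t=t_1$. Then $X$ still preserves lengths and avoids the open unit ball, and $X(2a,t_2)=A$. Set $\theta:=t_2-t_0$. Evaluating the explicit expressions above gives, to the digits shown,
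\begin{equation}\label{eq:values}
\begin{aligned}
h&=2.4095850,&k&=2.1922819,&\rho_0&=3.2336191,\\
ht_0&=0.5265467,&ht_1&=3.0320067,&\chi&=0.0456304,\\
\theta&=1.0854194,&\quad w(t_0)&=0.3092510,&\quad w'(t_0)&=0.0957093.
\end{aligned}
\end{equation}

Let $\Gamma_+$ be the arc $\eta([0,t_0])$, followed by the image under $X$ of the line segment which joins the points with polar coordinates $(\rho_0,t_0)$ and $(2a,t_2)$. So $\Gamma_+$ runs from $\eta(0)$ to $A$. The half-turn about the $x$-axis fixes $\eta(0)$, interchanges $A$ and $B$, and sends $\eta(t)$ to $\eta(-t)$. Let $\Gamma$ be the union of $\Gamma_+$ and its image under this half-turn. Then $\Gamma$ is a curve from $B$ to $A$ which avoids the open unit ball. The next two lemmas complete the proof of Theorem \ref{thm:arc}.

\begin{lem}
The convex hull of $\Gamma$ contains the unit ball.
\end{lem}

\begin{proof}
First we show that $\eta([-t_1,t_1])\subset\conv(\Gamma)$. The line segment used above has polar equation $\rho=1/W(t)$, where $W''+W=0$, $W(t_0)=w(t_0)$, and $W(t_2)=1/(2a)$. By \eqref{eq:values},
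$$
w(t_0)\cos\theta+w'(t_0)\sin\theta>0.2289>\frac1{2a}=W(t_0)\cos\theta+W'(t_0)\sin\theta.
$$
So $f:=w-W$ satisfies $f(t_0)=0$ and $f'(t_0)>0$. Also $f''+f\geq0$ on $[t_0,t_1]$ by \eqref{eq:w}. Since $t_1-t_0<\pi$, it follows that on this interval
$$
f(t)=f'(t_0)\sin(t-t_0)+\int_{t_0}^t\sin(t-x)\,(f''+f)(x)\,dx\geq0.
$$
Hence $\eta(t)$ lies between $B$ and the point $X(1/W(t),t)$ of $\Gamma$. This gives $\eta([0,t_1])\subset\conv(\Gamma)$, and the half-turn gives the rest.

Now note that the line $AB$ misses the unit ball, since $d>1$. Let $\Pi$ be a half-plane bounded by this line which meets the open unit ball, and $\Delta$ be the disk in which it meets the closed ball. Then $\Pi$ lies between the two tangent half-planes, which pass through $\eta(\pm t_1)$. By \eqref{eq:cone} and \eqref{eq:w}, $\eta([-t_1,t_1])$ lies in the region $x\leq1/d<d$. So by continuity $\Pi$ contains a point $C=\eta(t)$ with $|t|\leq t_1$. Since $1/w(t)\geq k$, the segment $BC$ touches $\Delta$, and by symmetry so does $AC$. The center of $\Delta$ lies on the axis of the isosceles triangle $ABC$. Therefore $\Delta$ is inscribed in the angle $ACB$. As $\Delta\subset\Pi$, it lies in the triangle $ABC$, and so in $\conv(\Gamma)$. These disks cover the open unit ball, and $\conv(\Gamma)$ is closed.
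\end{proof}

\begin{lem}
$L(\Gamma)<9.57633$.
\end{lem}

\begin{proof}
We have $L(\Gamma)=2(\ell_1+\ell_2)$, where $\ell_1$ is the length of $\eta([0,t_0])$, and
$$
\ell_2=\sqrt{4a^2+\rho_0^2-4a\rho_0\cos\theta}<4.052803
$$
by the law of cosines and \eqref{eq:values}. Set $\mu:=d^2/(a^2-1)$ and $I_j:=\int_0^{s_0}\sin^{2j}s\,ds$. Since $\sqrt{1+x}\leq1+x/2-x^2/8+x^3/16$ for $x\geq0$, \eqref{eq:ellipse} yields
$$
\ell_1=\frac a{\sqrt{a^2-1}}\int_0^{s_0}\sqrt{1+\mu\sin^2s}\,ds\leq\frac a{\sqrt{a^2-1}}\left(I_0+\frac{\mu I_1}2-\frac{\mu^2I_2}8+\frac{\mu^3I_3}{16}\right).
$$
The recursion $2jI_j=(2j-1)I_{j-1}-\frac45\big(\frac35\big)^{2j-1}$ gives
$$
I_0=0.64350111,\quad I_1=0.08175055,\quad I_2=0.01811292,\quad I_3=0.00472610.
$$
Furthermore $\mu=0.26606254$ and $a/\sqrt{a^2-1}=1.12402324$, to the digits shown. So $\ell_1<0.735361$, and $L(\Gamma)<9.576328$.
\end{proof}

\begin{note}
With $d=1$, so that the chord $AB$ touches the sphere, the same formulas give length $9.57678\ldots$, in agreement with Zalgaller's value. We know \cite{z03} only through its abstract and secondary accounts such as \cite{ghomi}, but this agreement suggests that the idea of using two cones should be credited to him. The saving here comes from moving the chord off the sphere. We do not claim that $\Gamma$ is minimal.
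\end{note}

\section{Higher Dimensions: Proof of Theorem \ref{thm:dim}}\label{sec:dim}

Ghomi \cite{ghomi} bounds the length of a curve by projecting it to a line and to the orthogonal hyperplane. He chooses the line by a theorem of Wienholtz, which provides two parallel support hyperplanes that the curve touches four times in alternation. We follow the same scheme, but with $n+1$ alternating contacts in $\R^n$. These come from the next lemma, which is the analogue for continuous functions of the zigzag theorem of Chalendar, Fricain, Popov, Timotin, and Troitsky \cite{cfptt}. We include a proof, modeled on that of Wienholtz's theorem in \cite{ghomi}.

\begin{lem}\label{lem:zigzag}
Let $\mathcal F$ be an $(n+1)$-dimensional space of continuous functions on $[0,1]$, where $n\geq1$. Then there exist $f\in\mathcal F$ with $\max|f|=1$, and points $t_0<\dots<t_n$, such that $f(t_j)=(-1)^j$.
\end{lem}

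\begin{proof}
Suppose not, and let $\Sigma:=\{f\in\mathcal F\mid\max|f|=1\}$. For $f\in\Sigma$, neither $f$ nor $-f$ has the stated property. So $f$ changes sign at most $n-1$ times on the compact set $M_f:=\{|f|=1\}$. Placing a simple root at each sign change, we obtain a polynomial $g$ of degree at most $n-1$ with $gf>0$ on $M_f$. By compactness, the same $g$ works for all elements of $\Sigma$ near $f$. Moreover, the polynomials which work for a given $f$ form a convex set. So a partition of unity yields a continuous choice $f\mapsto g_f$ on $\Sigma$. Since $M_{-f}=M_f$, we have $(g_f-g_{-f})f>0$ on $M_f$. Hence $f\mapsto g_f-g_{-f}$ is a continuous odd map without zeros from the $n$-sphere $\Sigma$ to an $n$-dimensional vector space. This contradicts the Borsuk--Ulam theorem.
\end{proof}

To prove Theorem \ref{thm:dim}, set $r=1$. For $n=3$ the first inequality in \eqref{eq:dim-open}, and \eqref{eq:dim-closed}, follow from Theorem \ref{thm:area} with $V=4\pi$. Let $n\geq4$. Since $\gamma$ lies in no hyperplane, the functions $\langle\gamma,x\rangle+c$, with $x\in\R^n$ and $c\in\R$, form a space of dimension $n+1$. Let $f=\langle\gamma,x\rangle+c$ be given by Lemma \ref{lem:zigzag}. Then $x\neq0$. The range of $f$ is $[-1,1]$, and it contains an interval of length $2|x|$, because $\conv(\gamma)$ contains a unit ball. So $|x|\leq1$.

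Let $L_1$ and $L_2$ be the lengths of the projections of $\gamma$ to the line spanned by $x$ and to the hyperplane $x^\perp$. The total variation of $f$ is at least $2n$, so $L_1\geq2n$. If $\gamma$ is closed and $n$ is odd, then the return from $t_n$ to $t_0$ adds at least $2$ to the variation. Thus $L_1\geq4\lceil n/2\rceil$ for all closed curves. The projection to $x^\perp$ contains a unit ball of $x^\perp$ in its convex hull, and is closed if $\gamma$ is closed. So the inductive hypothesis bounds $L_2$. By Minkowski's inequality $L^2\geq L_1^2+L_2^2$; see \cite[Lem.~2.2]{ghomi}. This yields \eqref{eq:dim-closed} and the first inequality in \eqref{eq:dim-open}. Finally $\Lambda^2>4(1^2+2^2+3^2)$, so
$$
\Lambda^2+4\sum_{j=4}^nj^2>4\sum_{j=1}^nj^2>\frac43\,n^3,
$$
which completes the proof.

\begin{note}
The same induction, started at $n=1$, shows that a curve in $\R^n$ whose convex hull has width $w$ satisfies $L\geq w\sqrt{1^2+2^2+\dots+n^2}$.
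\end{note}

\end{document}
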